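\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Orthogonality preservers and finite index]{Linear orthogonality preservers of
Hilbert $C^*$-modules and conditional expectations of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

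\keywords{Hilbert $C^*$-modules, orthogonality preservers, conditional expectations,
Jones index, similarity}
\subjclass[2020]{46L08, 46L37, 46H40, 47B49}

\begin{abstract}
Let $E$ and $F$ be full Hilbert modules over $C^*$-algebras $A$ and $B$, and let
$\theta:E\to F$ be a linear bijection that preserves orthogonality. Neither continuity
nor any compatibility with the module actions is assumed. We prove that if $A$ is unital,
or if $\CK(E)$ has no finite dimensional irreducible representation, then
$$
\ip{\theta(x)}{\theta(y)}\ =\ \EE\big(S^*\ip xy S\big)\qquad(x,y\in E),
$$
where $S\in A^{**}$ is invertible and $\EE$ is a conditional expectation of finite index
from $A^{**}$ onto a copy of $B^{**}$. The biduals are not needed when $A$ is a
$W^*$-algebra, or when $A$ is unital and $B$ is simple. Every conditional expectation of
finite index on a unital $C^*$-algebra occurs. The index is one exactly when $\theta^{-1}$
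also preserves orthogonality. In that case, if $A$ is $\sigma$-unital, the two modules are
isomorphic, together with their coefficient algebras and inner products.
\end{abstract}

\maketitle

\section{Introduction and Notations}

A linear bijection between Hilbert spaces that sends orthogonal vectors to orthogonal
vectors is a multiple of a unitary. In \cite{LNW-rr0}, Leung, Ng and Wong asked what
remains of this fact for Hilbert $C^*$-modules. A $\mathbb C$-linear map $\theta:E\to F$
\emph{preserves orthogonality} if
$$
\ip xy=0\quad\text{implies}\quad \ip{\theta(x)}{\theta(y)}=0 .
$$
How is $\ip{\theta(x)}{\theta(y)}$ then related to $\ip xy$? Do the linear structure and
the orthogonality relation determine the module?

The answers known for general modules tie $\theta$ to the action of the coefficient
algebra. If $\theta$ is an $A$-module map and $E$ is full, then
$\ip{\theta(x)}{\theta(y)}=u\ip xy$ for a positive central multiplier $u$. This is due to
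Ili\v{s}evi\'c and Turn\v{s}ek \cite{IT} for standard algebras, and to Leung, Ng and Wong
for algebras of real rank zero \cite{LNW-rr0} and then for all $C^*$-algebras
\cite{LNW-gen}; see \cite{FMP} for bounded maps. For special algebras, the module property
can be weakened to locality \cite{FMZ,LNW-comm,LNW-rr0}. Without such hypotheses, the work
closest to ours concerns maps between the algebras themselves. Leung, Tsai and Wong
\cite{LTW} treat bijections between $W^*$-algebras that preserve orthogonality in both
directions, and Gardella and Thiel \cite{GT} treat bounded maps between $C^*$-algebras.

In this article, we answer both questions for linear bijections. The modules may be over
different algebras, and $\theta$ is not assumed to be local or bounded. Two examples show
what an answer has to allow for. The first is \cite[Example 1.1]{LNW-rr0} when $n=1$.

\begin{example}\label{eg:exceptional}
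Let $H$ be an infinite dimensional Hilbert space. The sum $\bar H^n$ of $n$ copies of the
conjugate space is a full Hilbert $\CK(H)$-module, whose inner products have rank at most
$n$. If one unbounded linear bijection of $\bar H$ is applied in each coordinate, the
resulting map preserves orthogonality in both directions.
\end{example}

\begin{example}\label{eg:index}
Let $B\subseteq A$ be a unital inclusion of $C^*$-algebras, and let $\EE:A\to B$ be a
conditional expectation of \emph{finite index}, i.e., $K\EE-\mathrm{id}$ is positive for
some constant $K$. Take an invertible $S\in A$ and a full Hilbert $A$-module $E$. Let $F$
be the vector space $E$ equipped with
$$
x\cdot b:=xSbS^{-1}\quad\text{and}\quad \ip xy_F:=\EE(S^*\ip xyS).
$$
The two norms are equivalent, so $F$ is a full Hilbert $B$-module. The identity map
$E\to F$ preserves orthogonality.

For a concrete instance, let $A$ be $\mathcal O_2$ or $\CL(\ell^2)$, and let
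$s_1,s_2\in A$ be isometries with $s_1s_1^*+s_2s_2^*=1$. The map
$\theta(x):=s_1xs_1+s_2xs_2$ is a linear bijection of $A$, with inverse
$y\mapsto s_1^*ys_1^*+s_2^*ys_2^*$, and
$$
\theta(x)^*\theta(y)\ =\ s_1^*x^*ys_1+s_2^*x^*ys_2 .
$$
Thus $\theta$ preserves orthogonality. Its inverse does not, since $\theta(s_i^*)=s_i$.
\end{example}

The module $F$ obtained for $E=A$ and $S=1$ is a basic object of index theory
\cite{BDH,FK,KPW,Wat}. Our main result says that index theory is forced on us by the
preserver problem. More precisely, we prove the following for a linear bijection $\theta$
between full modules that preserves orthogonality.

\begin{enumerate}
\item $\theta$ is bounded, unless $E$ has a summand as in Example \ref{eg:exceptional}
(Theorem \ref{thm:bounded}).
\item If $E$ has no such summand, $A$ is $\sigma$-unital and $\theta^{-1}$ also preserves
orthogonality, then $E$ and $F$ are isomorphic together with their coefficient algebras and
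inner products (Theorem \ref{thm:two-way}).
\item If $A$ is a $W^*$-algebra, or if $A$ is unital and $B$ is simple, then $\theta$ is one
of the maps in Example \ref{eg:index}. The same formula holds in the biduals for every
unital $A$, and for every $E$ such that $\CK(E)$ has no finite dimensional irreducible
representation (Theorem \ref{thm:main}).
\item For simple unital algebras, the least completely bounded distortion of the maps
$x\mapsto\theta(xw)$, with $w\in A$ invertible, belongs to
$\{2\cos(\pi/n):n\geq3\}\cup[2,\infty)$ (Corollary \ref{cor:jones}).
\end{enumerate}

Bijectivity takes the place of locality here, so these results do not address
\cite[Conjecture 1.2]{LNW-rr0}, in which the map is local but need not be bijective. The
main difficulty lies in (3). Transporting the action of $B$ from $F$ to $E$ gives a bounded
homomorphism that need not respect the involution. It has to be made a $*$-homomorphism by
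a similarity \emph{belonging to the algebra}. We first find similarities in the irreducible
representations, and then use a convexity argument.

We now fix the notations. Throughout, $E$ and $F$ are non-zero full right Hilbert modules
over $A$ and $B$, and $\theta:E\to F$ is a linear bijection that preserves orthogonality.
We write $\CL(E)$ for the adjointable operators, and $\CK(E)$ for the closed span of the
operators $\Theta_{x,y}:z\mapsto x\ip yz$. Maps are applied entrywise to matrices. Matrices
over $E$ are normed through the linking algebra, and $E^{**}$ is regarded as a corner of the
bidual of that algebra. Thus $E^{**}$ is a Hilbert $A^{**}$-module with separately
weak-*-continuous operations. As $E$ is full, we have
\begin{equation}\label{eq:isometric}
\|a\|\ =\ \sup\{\|xa\|:x\in M_{1,n}(E^{**}),\ \|x\|\leq1\}\qquad(a\in M_n(A^{**})).
\end{equation}
The weak-*-continuous extension of a bounded map is denoted by the same letter.

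Let $\EE$ be a conditional expectation on a unital $C^*$-algebra $P$. If $\EE$ has finite
index, then $L\EE-\mathrm{id}$ is completely positive for some $L$ \cite{FK}, and we denote
the least such $L$ by $\Ind\EE$. For each $n$,
\begin{equation}\label{eq:PP}
\begin{gathered}
L\EE-\mathrm{id}\ \text{ is positive on }M_n(P)\ \text{ if and only if}\\
\|a\|\leq L\|\EE(a)\|\ \text{ for all }a\in M_n(P)_+ .
\end{gathered}
\end{equation}
To pass from the second condition to the first, apply it to $bab$, where
$b=(\EE(a)+\varepsilon)^{-1/2}$.

\section{Boundedness of orthogonality preserving linear bijections}

We will use the following case of a result in \cite{ABEV}. If $V$ is a bounded bilinear map
on $C(X)\times C(X)$ with values in a Banach space, and $V(f,g)=0$ whenever $fg=0$, then
$V(f,1)=V(1,f)$ for all $f$.

\begin{lemma}\label{lem:balanced}
Let $h\in\CL(E)$ be self-adjoint. Suppose either that $h$ is a projection, or that there is
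a self-adjoint $e\in\CL(E)$ such that $eh=h$ and $\theta\circ e$ is bounded. Then
\begin{equation}\label{eq:balanced}
\ip{\theta(hx)}{\theta(y)}\ =\ \ip{\theta(x)}{\theta(hy)}\qquad(x,y\in E).
\end{equation}
In particular, $\theta h\theta^{-1}$ is a self-adjoint element of $\CL(F)$. If $\theta$ is
bounded, then $\pi(k):=\theta k\theta^{-1}$ defines a $*$-homomorphism
$\pi:\CL(E)\to\CL(F)$.
\end{lemma}
\begin{proof}
If $h$ is a projection, both sides of \eqref{eq:balanced} equal
$\ip{\theta(hx)}{\theta(hy)}$. In the other case, $e$ commutes with $h$, so that
$$
V(f,g)\ :=\ \ip{\theta(e\bar f(h)x)}{\theta(eg(h)y)}\qquad(f,g\in C(\sigma(h)))
$$
is a bounded bilinear map that vanishes when $fg=0$. As $hx$ is orthogonal to $y-ey$, the
left side of \eqref{eq:balanced} is $V(\mathrm{id},1)$. Likewise, the right side is
$V(1,\mathrm{id})$, and the two are equal. For the last statement, take $e=1$.
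\end{proof}

Suppose that $z$ is the unit of an ideal of $\CK(E)$ isomorphic to some $M_n$. The inner
products of $zE$ generate a direct summand of $A$ that is Morita equivalent to $M_n$. This
summand is therefore of the form $\CK(H)$, and $zE\cong\bar H^n$. We call $zE$ an
\emph{exceptional summand} of $E$ if it is infinite dimensional. There is no exceptional
summand if $A$ is the linear span of its inner products, as is the case when $A$ is unital.
By Example \ref{eg:exceptional}, the hypothesis of the next theorem is necessary. The first
step of its proof is the orthogonal sum argument of \cite{LNW-rr0}.

\begin{theorem}\label{thm:bounded}
If $E$ has no exceptional summand, then $\theta$ is bounded.
\end{theorem}
\begin{proof}
Let $(e_n)$ be a sequence of mutually orthogonal positive elements of $\CK(E)$. We claim
that $\theta\circ e_n$ is bounded for some $n$. Otherwise, there are $y_n\in e_nE$ with
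$\|y_n\|\leq2^{-n}$ and $\|\theta(y_n)\|\geq n$. Set $y:=\sum_ny_n$. Since $y_n$ is
orthogonal to $y-y_n$, we have
$\ip{\theta(y)}{\theta(y)}\geq\ip{\theta(y_n)}{\theta(y_n)}$ for all $n$, which is absurd.

Call a self-adjoint $h\in\CK(E)$ \emph{good} if both $\theta\circ h$ and
$\theta h\theta^{-1}$ are bounded. We next show that every non-zero hereditary
$C^*$-subalgebra $G$ of $\CK(E)$ contains a non-zero good element.

If $G$ is infinite dimensional, it contains a sequence of non-zero mutually orthogonal
positive elements. By functional calculus, we get non-zero $h_n,e_n\in G_+$ such that
$e_nh_n=h_n$ and the $e_n$ are mutually orthogonal. By the claim and Lemma
\ref{lem:balanced}, some $h_n$ is good.

If $G$ is finite dimensional, it contains a minimal projection $p$ of $\CK(E)$. By Lemma
\ref{lem:balanced}, it is enough to show that $\theta\circ p$ is bounded. The closed ideal
$I$ generated by $p$ is isomorphic to the algebra of compact operators on some Hilbert
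space. If $I$ is finite dimensional, so is $pE$ by hypothesis, and we are done. Otherwise,
the claim gives a minimal projection $p'\in I$ with $\theta\circ p'$ bounded. Choose a
projection $q\in I$ such that $p=wp'w$, where $w:=1-2q$. Then
$\theta\circ p=(\theta w\theta^{-1})(\theta\circ p')w$ is bounded, again by Lemma
\ref{lem:balanced}.

Finally, suppose that $x_n\to0$ and $\theta(x_n)\to\theta(x)$. For every good $h$,
$$
\theta(hx)\ =\ \lim_n\,(\theta h\theta^{-1})\theta(x_n)\ =\ \lim_n\,\theta(hx_n)\ =\ 0,
$$
and so $hx=0$. On the other hand, no non-zero element of the hereditary $C^*$-subalgebra
generated by $\Theta_{x,x}$ annihilates $x$. Hence $x=0$, and the closed graph theorem
applies.
\end{proof}

\section{Linear bijections preserving orthogonality in both directions}

We may regard $E$ as a left Hilbert $\CK(E)$-module with inner product $\Theta_{x,y}$. Its
algebra of compact operators is then $A$, acting on the right. By a theorem of Lin
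\cite{Lin}, the bounded $\CK(E)$-module maps on $E$ are exactly the maps $x\mapsto xr$,
where $r\in A^{**}$ and $Ar\subseteq A$.

\begin{lemma}\label{lem:rho}
Suppose that $\theta$ is bounded, and put $\Delta:=\|\theta\|\,\|\theta^{-1}\|$. There is a
unital weak-*-continuous homomorphism $\rho:B^{**}\to A^{**}$ such that
$A\rho(B)\subseteq A$ and
\begin{equation}\label{eq:rho}
\theta(x\rho(b))\ =\ \theta(x)b\qquad(x\in E^{**};\ b\in B^{**}).
\end{equation}
Moreover, $\Delta^{-1}\|b\|\leq\|\rho(b)\|\leq\Delta\|b\|$. If $A$ is unital, then so is
$B$, and $\rho(B)\subseteq A$.
\end{lemma}
\begin{proof}
Let $b\in B$. The operators $\pi(k)$ of Lemma \ref{lem:balanced} are $B$-linear, so the
bounded map $x\mapsto\theta^{-1}(\theta(x)b)$ commutes with $\CK(E)$. Lin's theorem provides
$\rho(b)$. Extend $\rho$ and \eqref{eq:rho} by separate weak-*-continuity. It follows from
\eqref{eq:rho} and \eqref{eq:isometric} that $\rho$ is unital and multiplicative, and that
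the norm estimates hold.

If $A$ is unital, then $\rho(B)\subseteq A$ and $1$ is a finite sum of inner products. For
an approximate unit $(b_\gamma)$ of $B$, we have $x\rho(b_\gamma)\to x$ for all $x\in E$.
Hence $\rho(b_\gamma)\to1$ in norm, and $(b_\gamma)$ converges in norm.
\end{proof}

We also need a theorem of Brown \cite{Brown} (see also \cite{Frank}): two countably
generated Hilbert modules over a $C^*$-algebra that are isomorphic as Banach modules are
unitarily equivalent.

\begin{theorem}\label{thm:two-way}
Suppose that $E$ has no exceptional summand and that $\theta^{-1}$ also preserves
orthogonality.

\smnoind
(a) $\theta$ is bounded, and there is a $*$-isomorphism $\pi:\CK(E)\to\CK(F)$ with
$\theta(kx)=\pi(k)\theta(x)$ for all $k\in\CK(E)$ and $x\in E$.

\smnoind
(b) If $A$ is $\sigma$-unital, there are a $*$-isomorphism $\alpha:A\to B$, a linear
bijection $U:E\to F$ with $\ip{U(x)}{U(y)}=\alpha(\ip xy)$, and an invertible $S\in A^{**}$
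with $AS=A$, such that $\theta(x)=U(xS)$. In particular,
$$
\ip{\theta(x)}{\theta(y)}\ =\ \alpha(S^*\ip xyS)\qquad(x,y\in E).
$$
\end{theorem}
\begin{proof}
(a) By Theorem \ref{thm:bounded} and the open mapping theorem, Lemma \ref{lem:balanced}
applies to both $\theta$ and $\theta^{-1}$. Thus $\pi:\CL(E)\to\CL(F)$ is a $*$-isomorphism.
The closed ideal $\pi(\CK(E))$ acts non-degenerately on $F$. Since
$\Theta_{\pi(k)u,v}=\pi(k)\Theta_{u,v}$, this ideal contains $\CK(F)$. The opposite
inclusion follows by symmetry.

\smnoind
(b) Identify $\CK(F)$ with $\CK(E)$ through $\pi$. Then $\theta$ is a Banach module
isomorphism between two left Hilbert $\CK(E)$-modules. The first of these is countably
generated because $A$ is $\sigma$-unital, and hence so is the second. Brown's theorem gives
a unitary $U:E\to F$ of left modules. Conjugation by $U$ is a $*$-isomorphism $\alpha$
between their algebras of compact operators, $A$ and $B$, and it sends $\ip xy$ to
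$\ip{U(x)}{U(y)}$. Now apply Lin's theorem to $U^{-1}\theta$ and to its inverse.
\end{proof}

\begin{remark}
The conclusion of (a) characterizes these maps. Indeed, $\ip xy=0$ if and only if there is
$k\in\CK(E)_+$ with $x\in\overline{kE}$ and $ky=0$; for the forward implication, take
$k=\Theta_{x,x}$.
\end{remark}

\section{Linear bijections preserving orthogonality in one direction}

In this section, we work under any one of the following hypotheses.
\begin{enumerate}[(H1)]
\item $A$ is the linear span of $\{\ip xy:x,y\in E\}$. This holds if $A$ is unital, or if
$E=A$.
\item $\CK(E)$ has no finite dimensional irreducible representation. This holds if $A$ is
simple and not an algebra of compact operators.
\item $\theta$ is completely bounded.
\end{enumerate}
In each case $\theta$ is bounded, by Theorem \ref{thm:bounded}, and we let $\rho$ and
$\Delta$ be as in Lemma \ref{lem:rho}. Put
$$
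\lambda:=\|\theta^{-1}\|^{-2}\quad\text{and}\quad\lambda_{\cb}:=\|\theta^{-1}\|_{\cb}^{-2},
$$
where $\lambda_{\cb}$ is allowed to be $0$ for the moment. The passage from
\eqref{eq:balanced} to a completely positive map in the next lemma follows an idea of Skeide
and Sumesh \cite{SS}.

\begin{lemma}\label{lem:Gamma}
The map $\theta$ is completely bounded, and there is a completely positive map
$\Gamma:A\to B$ with $\|\Gamma\|=\|\theta\|_{\cb}^2$ and
$\ip{\theta(x)}{\theta(y)}=\Gamma(\ip xy)$. Its normal extension satisfies
\begin{align}
\Gamma(\rho(b)^*a\rho(b'))\ &=\ b^*\Gamma(a)b' &&(a\in A^{**};\ b,b'\in B^{**}),
\label{eq:bimodule}\\
\|\Gamma(a)\|\ &\geq\ \lambda\|a\| &&(a\in A^{**}_+),\label{eq:lower}\\
\|\Gamma(a)\|\ &\geq\ \lambda_{\cb}\|a\| &&(a\in M_n(A^{**})_+;\ n\in\mathbb N).
\label{eq:lower-cb}
\end{align}
Moreover, $\Gamma(1)$ is invertible.
\end{lemma}
\begin{proof}
Let $A_1$ be the dense ideal of $A$ spanned by the inner products. Any $c\in A_1$ equals
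$\ip XY$ for some $n$ and some $X,Y\in E^n$, and then $c^*c=\ip WW$ with
$W:=\Theta_{X,X}^{1/2}Y$. So $c^*c$ is a finite sum of elements of the form $\ip zz$. In
particular, $A$ has a contractive approximate unit consisting of finite sums
$u_\gamma=\sum_j\ip{z_{\gamma j}}{z_{\gamma j}}$. Define
$$
\Gamma_\gamma(a)\ :=\ \sum\nolimits_j\ip{\theta(z_{\gamma j})}{\theta(z_{\gamma j}a)}
\qquad(a\in A).
$$
As $\pi(\Theta_{z,x})^*=\pi(\Theta_{x,z})$, we have
$\ip{\theta(z)}{\theta(z\ip xy)}=\ip{\theta(x\ip zz)}{\theta(y)}$. Hence
$$
\Gamma_\gamma(\ip xy)\ =\ \ip{\theta(xu_\gamma)}{\theta(y)}\ \longrightarrow\
\ip{\theta(x)}{\theta(y)} ,
$$
and $\Gamma$ is a well-defined linear map on $A_1$.

We show that $\Gamma$ is bounded. Under (H1), it is a positive map on $A$, because
$\Gamma(c^*c)\geq0$ for $c\in A_1$, and so it is bounded. In the other cases, we find a
constant $C$ such that
\begin{equation}\label{eq:column}
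\Big\|\sum\nolimits_i\ip{\theta(x_i)}{\theta(x_i)}\Big\|\ \leq\
C\,\Big\|\sum\nolimits_i\ip{x_i}{x_i}\Big\|
\end{equation}
for all finite families in $E$. The Cauchy--Schwarz inequality then gives
$\|\Gamma_\gamma\|\leq C$. Under (H3), one can take $C=\|\theta\|_{\cb}^2$.

Assume (H2). Let $\varphi$ be a pure state of $B$, with support $e\in B^{**}$. Let $r$ and
$r'$ be the left and right supports of the idempotent $\rho(e)$. Then $\theta$ maps
$E^{**}r'=E^{**}\rho(e)$ onto the Hilbert space $F^{**}e$. Suppose that
$r_1,\dots,r_n\leq r'$ are non-zero orthogonal projections. Since $\CK(E)^{**}$ has no
summand of finite type I, its unit is a sum of $n$ equivalent projections $q_1,\dots,q_n$.
We can thus choose $y_j\in q_jE^{**}r_j$ of norm one. All the sums $\sum_j\pm y_j$ have norm
one. Averaging over the signs in $F^{**}e$, we get
$n\lambda\leq\sum_j\|\theta(y_j)\|^2\leq\|\theta\|^2$, that is, $n\leq\Delta^2$.

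Consequently, $r'$ is a sum of at most $\Delta^2$ minimal projections, and so is the
equivalent projection $r$, say $r=\sum_jp_j$. For $x\in E$,
$$
\varphi(\ip{\theta(x)}{\theta(x)})\ =\ \|\theta(x\rho(e))\|^2\ \leq\
\|\theta\|^2\Delta^2\|xr\|^2\ \leq\ \|\theta\|^2\Delta^2\sum\nolimits_j\|xp_j\|^2 .
$$
Each $p_j$ being minimal, we have $\sum_i\|x_ip_j\|^2\leq\|\sum_i\ip{x_i}{x_i}\|$. This
proves \eqref{eq:column} with $C=\|\theta\|^2\Delta^4$.

So $\Gamma$ extends to a bounded map on $A$. It is completely positive, because the matrix
$[\Gamma(a_i^*a_k)]$ is the limit of the positive matrices
$\sum_j[\ip{\theta(z_{\gamma j}a_i)}{\theta(z_{\gamma j}a_k)}]$. It follows that
$\|\theta\|_{\cb}^2\leq\|\Gamma\|$, and the argument for (H3) gives the reverse inequality.

The identity $\ip{\theta(x)}{\theta(y)}=\Gamma(\ip xy)$ extends to $E^{**}$. Together with
\eqref{eq:rho}, it gives \eqref{eq:bimodule} for inner products $a$, and hence for all $a$.
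Let $a\in M_n(A^{**})_+$, let $y\in M_{1,n}(E^{**})$ be a contraction, and set
$x:=ya^{1/2}$. Then $\ip xx\leq a$, so that $\|\Gamma(a)\|\geq\|\theta(x)\|^2$. By
\eqref{eq:isometric}, this yields \eqref{eq:lower} and \eqref{eq:lower-cb}. Finally,
$\|b^*\Gamma(1)b\|\geq\lambda\|\rho(b)\|^2\geq\lambda\Delta^{-2}\|b\|^2$ for all
$b\in B^{**}$, which shows that $\Gamma(1)$ is invertible.
\end{proof}

The next lemma is the first of the two similarity arguments. Minimal projections in the
bidual were used for a related purpose in \cite{FK}.

\begin{lemma}\label{lem:cb}
The homomorphism $\rho$ is completely bounded.
\end{lemma}
\begin{proof}
Let $\tau$ be an irreducible representation of $A$ on $H$, and regard $\CL(H)$ as a direct
summand of $A^{**}$. For $\xi\in H$, let $\xi\xi^*\in\CL(H)$ be the corresponding positive
operator of rank at most one, and put $g(\xi):=\Gamma(\xi\xi^*)\in B^{**}_+$. By
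\eqref{eq:bimodule},
\begin{equation}\label{eq:covariant}
b^*g(\xi)b\ =\ g\big(\tau(\rho(b))^*\xi\big)\qquad(b\in B^{**}).
\end{equation}
Let $e_1,\dots,e_n\in B^{**}$ be orthogonal projections. Averaging over signs gives
$\sum_i\|\tau(\rho(e_i))^*\xi\|^2\leq\Delta^2\|\xi\|^2$. Therefore,
$$
\sum\nolimits_i\|e_ig(\xi)e_i\|\ \leq\ \|\Gamma\|\,\Delta^2\|\xi\|^2 .
$$
It follows that, for each $\delta>0$, the spectral projection of $g(\xi)$ for
$(\delta,\infty)$ is a finite sum of minimal projections. So $g(\xi)$ lies in the atomic
part of $B^{**}$. Let $\Tr$ be the normal trace on that part which takes the value $1$ at
the minimal projections. The last inequality and \eqref{eq:lower} give
$$
\lambda\|\xi\|^2\ \leq\ \Tr g(\xi)\ \leq\ \|\Gamma\|\,\Delta^2\|\xi\|^2 .
$$
Thus $\xi\mapsto(\Tr g(\xi))^{1/2}$ is an equivalent Hilbert space norm on $H$. By
\eqref{eq:covariant}, it is invariant under $\tau(\rho(u))^*$ for every unitary
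$u\in B^{**}$. Hence $\tau\circ\rho$ is similar to a $*$-representation, and
$\|\tau\circ\rho\|_{\cb}\leq\Delta(\|\Gamma\|/\lambda)^{1/2}$.

If $r\in M_n(\rho(B))$, then $\|r\|$ is the supremum of $\|ar\|$ over the contractions
$a\in M_n(A)$, and $ar\in M_n(A)$. Hence $\|r\|=\sup_\tau\|\tau(r)\|$. This shows that
$\rho$ is completely bounded on $B$, and therefore on $B^{**}$.
\end{proof}

We now move the similarity into the algebra. Minimizing a norm over non-commutative convex
combinations is a device of Christensen and Sinclair \cite{CS}; compare also the relative
Dixmier property in \cite{Popa}. A finite column $m=(m_j)$ over a unital $C^*$-algebra is
called \emph{isometric} if $\sum_jm_j^*m_j=1$.

\begin{proposition}\label{prop:average}
Let $P$ and $Q$ be unital $C^*$-algebras. Let $\rho:Q\to P$ be a unital completely bounded
homomorphism, and let $\Gamma:P\to Q$ be a completely positive map such that
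$\Gamma(\rho(b)^*a\rho(b'))=b^*\Gamma(a)b'$ for $a\in P$ and $b,b'\in Q$. Suppose that
$\|\Gamma(a)\|\geq\lambda\|a\|$ on $P_+$ for some $\lambda>0$, and that either
\begin{enumerate}[(i)]
\item $Q$ is simple, or
\item $P$ and $Q$ are $W^*$-algebras and $\Gamma$ is normal.
\end{enumerate}
Let $\CC$ be the closure of $\{\rho(m)^*\rho(m):m\text{ is an isometric column over }Q\}$,
taken in norm in case (i) and in the weak-*-topology in case (ii). Then $\CC$ contains a
positive invertible $h$ such that $\rho(u)^*h\rho(u)=h$ for all unitaries $u\in Q$.
\end{proposition}
\begin{proof}
Put $c:=\|\rho\|_{\cb}^{-2}$ and $\ell(b):=\rho(b^*)^*$. Then $\ell$ is a unital
homomorphism with $\|\ell\|_{\cb}=\|\rho\|_{\cb}$. If a matrix $k$ over $Q$ satisfies
$k^*k=1$, then $\rho(k^*)\rho(k)=1=\ell(k^*)\ell(k)$, and hence
\begin{equation}\label{eq:below}
\rho(k)^*\rho(k)\geq c\quad\text{and}\quad\ell(k)^*\ell(k)\geq c .
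\end{equation}
In particular, $c\leq a\leq c^{-1}$ for all $a\in\CC$. For $a\in P$ and a column $m$ over
$Q$, write
$$
a^m\ :=\ \sum\nolimits_j\rho(m_j)^*a\rho(m_j)\ =\ \ell(m^*)(1\otimes a)\rho(m).
$$
Call a subset of $P$ \emph{invariant} if it is stable under $a\mapsto a^m$ for all isometric
columns $m$. By stacking and multiplying columns, one sees that $\CC$ is convex and
invariant.

For $k\in M_{r,n}(Q)$ and $a\in P$, define
$$
G_k(a)\ :=\ \Gamma\big((1_n\otimes a)^*\ell(k)^*\ell(k)(1_n\otimes a)\big)\ \in\ M_n(Q)_+ .
$$
Let $N(a)$ be the supremum of $\|G_k(a)\|^{1/2}$ over the contractions $k$ of all sizes.
Then $N$ is a norm on $P$, and
$\lambda\|a\|^2\leq N(a)^2\leq c^{-1}\|\Gamma\|\,\|a\|^2$.

Suppose that $N(a),N(a')\leq R$. Set $s:=(a+a')/2$, $d:=(a-a')/2$ and $g:=\Gamma(d^*d)$.
We claim that $cg\leq R^2$, and that for every column $m$ with $\|m\|\leq1$,
\begin{equation}\label{eq:key}
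N(s^m)^2\ \leq\ \Big\|\sum\nolimits_jm_j^*(R^2-cg)m_j\Big\| .
\end{equation}
The first assertion is clear, as $g=G_1(d)\leq R^2$ and $c\leq1$. Let $k\in M_{r,n}(Q)$ be a
contraction, and let $M$ be the block diagonal matrix with $n$ copies of $m$. Then
$\ell(k)(1_n\otimes s^m)=\ell(kM^*)(1\otimes s)\rho(M)$, which gives
$G_k(s^m)=M^*G_{kM^*}(s)M$. The matrix
$$
k'\ :=\ \begin{pmatrix}kM^*\\ (1-Mk^*kM^*)^{1/2}\end{pmatrix}
$$
satisfies $k'^*k'=1$ and $G_{kM^*}(s)\leq G_{k'}(s)$. By \eqref{eq:below}, we have
$G_{k'}(d)\geq c(1\otimes g)$. Moreover,
$$
G_{k'}(s)+G_{k'}(d)\ =\ \tfrac12\big(G_{k'}(a)+G_{k'}(a')\big)\ \leq\ R^2 .
$$
Therefore, $G_k(s^m)\leq M^*(1\otimes(R^2-cg))M$, and \eqref{eq:key} follows. Taking $a=a'$,
we see in particular that $N(a^m)\leq N(a)$.

\smnoind
\emph{Case (i).} Let $R_0$ be the infimum of $N$ on $\CC$. Take $a,a'\in\CC$, and keep the
notations above. Given $\varepsilon>0$, choose a continuous $f\geq0$ that is supported in
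$[\|g\|-\varepsilon,\infty)$ and has $f(\|g\|)=1$. Since $Q$ is simple and unital, there are
finitely many $c_j\in Q$ with $\sum_jc_j^*f(g)^2c_j=1$. The column $m:=(f(g)c_j)$ is
isometric, and $\sum_jm_j^*gm_j\geq\|g\|-\varepsilon$. As $s^m\in\CC$, Inequality
\eqref{eq:key} gives $R_0^2\leq R^2-c(\|g\|-\varepsilon)$. Hence
$$
c\lambda\|d\|^2\ \leq\ c\|g\|\ \leq\ R^2-R_0^2 .
$$
So every minimizing sequence in $\CC$ is Cauchy, and $N$ attains its minimum on $\CC$ at
exactly one point $h$. If $u\in Q$ is unitary, then $h^u\in\CC$ and $N(h^u)\leq N(h)$. Thus
$h^u=h$.

\smnoind
\emph{Case (ii).} The norm $N$ is weak-*-lower semicontinuous, because
$w\mapsto\psi(w^*w)$ is so for every normal positive functional $\psi$. By Zorn's lemma,
$\CC$ contains a minimal non-empty weak-*-compact convex invariant set $\CC_0$. It suffices
to show that $\CC_0$ is a single point.

Let $z\in Q$ be a central projection, and put $N_z(a):=N(a\rho(z))$. Since
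$a^m\rho(z)=(a\rho(z))^m$, the points at which $N_z$ attains its minimum on $\CC_0$ form a
non-empty compact convex invariant set. Hence $N_z$ is constant on $\CC_0$.

Suppose that $a\neq a'$ in $\CC_0$, and define $s$, $d$ and $g$ as before. As $g\neq0$, there
are $\delta>0$ and a non-zero projection $e\in Q$ with $ege\geq\delta e$. Let $z$ be the
central cover of $e$, and let $R$ be the value of $N_z$ on $\CC_0$. Choose partial
isometries $v_i\in Q$ with $v_iv_i^*\leq e$ and $\sum_iv_i^*v_i=z$. Let $m$ be a column
consisting of finitely many of the $v_i$, and put $p:=m^*m$. Applying \eqref{eq:key} to
$a\rho(z)$ and $a'\rho(z)$, for which $g$ is replaced by $zg$, we obtain
$$
N(s^m\rho(z))^2\ \leq\ R^2-c\delta .
$$
Append the entry $1-p$ to $m$ to get an isometric column $m'$. Then $s^{m'}\in\CC_0$ and
$$
s^{m'}\rho(z)\ =\ s^m\rho(z)+\rho(1-p)^*s\rho(z-p).
$$
As the finite sets increase, $\Gamma(\rho(z-p)^*\rho(z-p))=(z-p)\Gamma(1)(z-p)$ tends to $0$
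in the weak-*-topology. Since $\Gamma$ is normal and faithful, the bounded net $\rho(z-p)$
tends to $0$ $\sigma$-strongly. Therefore, any cluster point $a_0\in\CC_0$ of the net
$(s^{m'})$ satisfies $N_z(a_0)^2\leq R^2-c\delta$. This contradicts $N_z(a_0)=R$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\theta:E\to F$ be an orthogonality preserving linear bijection between full Hilbert
modules over $A$ and $B$, and suppose that one of (H1), (H2) and (H3) holds.

\smnoind
(a) One can identify $B^{**}$ with a unital $W^*$-subalgebra of $A^{**}$, and find an
invertible $S\in A^{**}$ and a normal conditional expectation $\EE:A^{**}\to B^{**}$ of
finite index, such that
\begin{equation}\label{eq:main}
\ip{\theta(x)}{\theta(y)}\ =\ \EE\big(S^*\ip xyS\big)\quad\text{and}\quad
\theta(x)b\ =\ \theta(xSbS^{-1})
\end{equation}
for all $x,y\in E$ and $b\in B$. Both $\theta$ and $\theta^{-1}$ are completely bounded, and
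\begin{equation}\label{eq:estimate}
\Ind\EE\ \leq\ \|\theta\|_{\cb}^2\,\|\theta^{-1}\|_{\cb}^2 .
\end{equation}

\smnoind
(b) Suppose that $A$ is a $W^*$-algebra, or that $A$ is unital and $B$ is simple. Then one
can identify $B$ with a unital $C^*$-subalgebra of $A$ so that \eqref{eq:main} holds with an
invertible $S\in A$ and a conditional expectation $\EE:A\to B$ of finite index. When $B$ is
simple, \eqref{eq:estimate} can be arranged as well.

\smnoind
(c) In both (a) and (b), $\theta^{-1}$ preserves orthogonality if and only if $\EE$ is the
identity map.
\end{theorem}
\begin{proof}
For (a), let $(P,Q):=(A^{**},B^{**})$. For (b), let $(P,Q):=(A,B)$; here $B$ is unital and
$\rho(B)\subseteq A$ by Lemma \ref{lem:rho}. In each situation, there is a positive
invertible $h\in P$ with
\begin{equation}\label{eq:h}
\rho(u)^*h\rho(u)\ =\ h\qquad(u\in Q\text{ unitary}).
\end{equation}
In (a), and in (b) when $B$ is simple, this follows from Lemmas \ref{lem:Gamma} and
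\ref{lem:cb} and Proposition \ref{prop:average}. When $A$ is a $W^*$-algebra, take the image
of the element found for (a) under the canonical $*$-homomorphism $A^{**}\to A$, which fixes
$\rho(B)$.

By \eqref{eq:h}, the injective homomorphism $\iota(b):=h^{1/2}\rho(b)h^{-1/2}$ sends
unitaries to unitaries. So it is a unital $*$-embedding of $Q$ into $P$, and it is normal in
(a). By \eqref{eq:bimodule} and \eqref{eq:h}, the element $\zeta:=\Gamma(h)$ is central in
$Q$. It is invertible because $h$ and $\Gamma(1)$ are. Define
$$
\EE(a):=\iota\big(\zeta^{-1}\Gamma(h^{1/2}ah^{1/2})\big)\quad\text{and}\quad
S:=h^{-1/2}\iota(\zeta)^{1/2}.
$$
The map $\EE$ is unital and completely positive. Since $\iota(b)h^{1/2}=h^{1/2}\rho(b)$, it
is an $\iota(Q)$-bimodule map by \eqref{eq:bimodule}. Thus it is a conditional expectation
onto $\iota(Q)$, and it has finite index by \eqref{eq:lower} and \eqref{eq:PP}. Moreover,
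$\EE(S^*aS)=\iota(\Gamma(a))$ and $S\iota(b)S^{-1}=\rho(b)$, which is \eqref{eq:main}. As
$\Ind\EE<\infty$, the first identity in \eqref{eq:main} shows that $\theta^{-1}$ is
completely bounded. In particular, $\lambda_{\cb}>0$.

To prove \eqref{eq:estimate}, we use the fact that $h\in\CC$. Let $x\in M_n(P)$, let $m$ be
an isometric column, and let $M$ be the block diagonal matrix with $n$ copies of $m$. Then
$x=y\rho(M)$ with $y:=x\rho(M^*)$. By \eqref{eq:lower-cb} and \eqref{eq:bimodule},
$$
\lambda_{\cb}\|y\|^2\ \leq\ \|M\Gamma(x^*x)M^*\|\ =\ \|\Gamma(x^*x)\| .
$$
Hence $\lambda_{\cb}\,x^*x\leq\|\Gamma(x^*x)\|\,(1_n\otimes\rho(m)^*\rho(m))$. Passing to
limits, we get
$$
\lambda_{\cb}\,x^*x\ \leq\ \|\Gamma(x^*x)\|\,(1_n\otimes h).
$$
Similarly, $\Gamma(\rho(m)^*\rho(m))\leq\|\Gamma\|$ gives $\zeta\leq\|\Gamma\|$. Taking
$x=a^{1/2}(1_n\otimes h^{1/2})$ with $a\in M_n(P)_+$, we conclude that
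$\lambda_{\cb}\|a\|\leq\|\Gamma\|\,\|\EE(a)\|$. By \eqref{eq:PP}, this is
\eqref{eq:estimate}.

It remains to prove (c). If $\EE=\mathrm{id}$, then $\theta^{-1}$ preserves orthogonality by
\eqref{eq:main}. Conversely, if $\theta^{-1}$ preserves orthogonality, Lemma \ref{lem:rho}
applied to $\theta^{-1}$ gives a map $\rho':P\to Q$ with
$$
\theta(xa)\ =\ \theta(x)\rho'(a)\ =\ \theta\big(x\rho(\rho'(a))\big)\qquad(x\in E;\ a\in P).
$$
Hence $\rho$ is surjective, and so is $\iota$.
\end{proof}

\begin{remark}
Some hypothesis like (H1)--(H3) is needed even for bounded maps. Let $H$ be infinite
dimensional. Any linear isometry from the $\CK(H)$-module $\bar H$ onto the
$\mathbb C$-module $H$ preserves orthogonality, but it is not completely bounded. The role
of $\EE$ is then played by the unbounded trace.
\end{remark}

The biduals cannot be avoided in general, even when $A$ and $B$ have real rank zero.

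\begin{example}
Let $X$ be the one-point compactification of $\mathbb N\times\{0,1\}$, and put
$A:=C(X,M_2)$ and $B:=C(X)$. Let $\epsilon_1,\epsilon_2$ be the standard basis of
$\mathbb C^2$. Set $\xi^0_{n,0}:=\epsilon_1$, and let $\xi^1_{n,0}$ be $\epsilon_2$ for even
$n$ and $(\epsilon_1+\epsilon_2)/\sqrt2$ for odd $n$. Let $\xi^j_{n,1}$ be a unit vector
orthogonal to $\xi^j_{n,0}$. Define $\rho:B\to A$ and $\Gamma:A\to B$ by
\begin{align*}
\rho(f)(n,i)\,\xi^j_{n,i}&:=f(n,j)\,\xi^j_{n,i}, & \rho(f)(\infty)&:=f(\infty)1,\\
\Gamma(a)(n,j)&:=\sum\nolimits_{i}\ip{\xi^j_{n,i}}{a(n,i)\xi^j_{n,i}}, &
\Gamma(a)(\infty)&:=\Tr a(\infty).
\end{align*}
These maps satisfy \eqref{eq:bimodule}, and $\Gamma$ is bounded below on $A_+$. So $A$ is a
full Hilbert $B$-module $F$, with action given by $\rho$ and inner product $\Gamma(x^*y)$.
The identity map $A\to F$ preserves orthogonality.

If \eqref{eq:main} held with $B\subseteq A$ and $S\in A$, then $h:=(SS^*)^{-1}\in A$ would
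satisfy \eqref{eq:h}. This forces $\ip{\xi^1_{n,0}}{h(n,0)\epsilon_1}=0$ for all $n$. Letting
$n\to\infty$ through even and through odd values, we get $h(\infty)\epsilon_1=0$, which is
impossible.
\end{example}

We close with three consequences. Write
$\Delta_{\cb}(\theta):=\|\theta\|_{\cb}\|\theta^{-1}\|_{\cb}$.

\begin{corollary}
If $\Delta_{\cb}(\theta)<\sqrt2$, then $\theta^{-1}$ preserves orthogonality. The constant
$\sqrt2$ is the best possible.
\end{corollary}
\begin{proof}
If $\EE\neq\mathrm{id}$, there is a self-adjoint contraction $a$ with $\EE(a)=0$ and
$1\in\sigma(a)$. Then $1+a\leq(\Ind\EE)\,\EE(1+a)=\Ind\EE$, so that $\Ind\EE\geq2$. Now use
Theorem \ref{thm:main}(a) and (c). For the second statement, apply Example \ref{eg:index},
with $E=A$ and $S=1$, to the averaging map $\mathbb C\oplus\mathbb C\to\mathbb C$.
\end{proof}

A conditional expectation of finite index on a simple unital $C^*$-algebra has a quasi-basis
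\cite{Izumi}. Its index in the sense of Watatani is then the scalar $\Ind\EE$ \cite{BDH,FK},
and this number belongs to the set
$\mathcal J:=\{4\cos^2(\pi/n):n\geq3\}\cup[4,\infty)$ of Jones \cite{Jones,Wat}.

\begin{corollary}\label{cor:jones}
Let $A$ and $B$ be simple and unital. For an invertible $w\in A$, put
$\theta_w(x):=\theta(xw)$. Then
$$
\inf\nolimits_w\Delta_{\cb}(\theta_w)\ \in\ \{2\cos(\pi/n):n\geq3\}\cup[2,\infty).
$$
Each value $2\cos(\pi/n)$ occurs when $A$ and $B$ are both the hyperfinite $\mathrm{II}_1$
factor $R$.
\end{corollary}
\begin{proof}
Every $\theta_w$ preserves orthogonality. Let $S$ and $\EE$ be given by Theorem
\ref{thm:main}(b) for $\theta_w$, and put $w':=S^{-1}w$. Then
$\ip{\theta_{w'}(x)}{\theta_{w'}(y)}=\EE(\ip xy)$. By Lemma \ref{lem:Gamma} and
\eqref{eq:PP}, we have $\|\theta_{w'}\|_{\cb}=1$ and
$\|\theta_{w'}^{-1}\|_{\cb}^2=\Ind\EE$. Thus
$$
\Delta_{\cb}(\theta_w)^2\ \geq\ \Ind\EE\ =\ \Delta_{\cb}(\theta_{w'})^2\ \in\ \mathcal J .
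$$
The first statement follows because $\mathcal J$ is closed.

For the second, take a subfactor $R_0\cong R$ of $R$ with index $4\cos^2(\pi/n)$; its
relative commutant is trivial \cite{Jones}. The trace preserving expectation is then the
only conditional expectation onto $R_0$ \cite{Wat}, and its index is $4\cos^2(\pi/n)$
\cite{PP}. Let $\theta$ be the associated map of Example \ref{eg:index}, with $S=1$. The
embedding of $R_0$ given by Theorem \ref{thm:main}(b) for $\theta_w$ is similar in $R$ to
the inclusion, and hence unitarily equivalent to it. So $\Ind\EE=4\cos^2(\pi/n)$ for every
$w$.
\end{proof}

In the setting of \cite{LNW-rr0}, where the two modules are over the same algebra, Theorem
\ref{thm:main}(b) and (c) and Example \ref{eg:index} give the following at once.

\begin{corollary}
Let $A$ be a simple unital $C^*$-algebra or a $W^*$-algebra. The following are equivalent.
\begin{enumerate}[(i)]
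\item Every orthogonality preserving linear bijection between full Hilbert $A$-modules has
an orthogonality preserving inverse.
\item There is no conditional expectation of finite index from $A$ onto a proper unital
$C^*$-subalgebra isomorphic to $A$.
\end{enumerate}
\end{corollary}

These conditions fail for $\CL(\ell^2)$, $\mathcal O_2$ and $R$. They hold for matrix
algebras. They also hold for a $\mathrm{II}_1$ factor whose bimodules of finite index are
all multiples of the trivial one, and Vaes \cite{Vaes} has constructed such factors.

\end{document}
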